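\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Supp}{\mathrm{Support}}
\newcommand{\nalg}{n_{\mathrm{alg}}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Sparse High-Dimensional Linear Regression.\\ Short Proofs for Local Search and the LASSO.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a $k$-sparse vector $\beta^*\in\R^p$ from $Y=X\beta^*+W\in\R^n$, with standard Gaussian design $X$ and Gaussian noise $W$ of variance $\sigma^2$. Gamarnik and Zadik showed that when $n\ge Ck\log p$, a local search that exchanges one coordinate at a time finds the support of $\beta^*$ and estimates $\beta^*$ to within $\sigma$. They deduced that the Overlap Gap Property is absent in this regime.

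We replace their sixteen-page proof by one of under two pages. It uses one union bound over the singular values of Gaussian matrices and one averaging inequality. It keeps their bound on the number of iterations and removes a factor $\log\log p$ from their assumption on the noise. We also give a one-page proof of their theorem that the LASSO fails when $n\le ck\log p$, and extend it to every tuning parameter.
\end{abstract}

\section{Introduction}

Let $\beta^*\in\R^p$ be an unknown vector with exactly $k$ non-zero coordinates. A statistician sees $X\in\R^{n\times p}$ and $Y=X\beta^*+W$, where the entries of $X$ are $N(0,1)$, those of $W$ are $N(0,\sigma^2)$ with $\sigma>0$, and all are independent. There are two goals. \emph{Support recovery} asks for the set of non-zero coordinates of $\beta^*$. \emph{$\ell_2$-stable recovery} asks for a vector within distance $O(\sigma)$ of $\beta^*$.

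Under suitable conditions on the noise, the LASSO achieves both goals once $n$ exceeds a constant multiple of $\nalg:=k\log p$ \cite{Wsharp,BRT}. For very sparse binary signals, exhaustive search finds almost all of the support already at $n^*:=2k\log p/\log(1+2k/\sigma^2)$ samples \cite{GZcolt}. Gamarnik and Zadik \cite{GZ} (see also the journal article \cite{GZaos}) gave evidence that $\nalg$ is the algorithmic threshold. Below it, they proved that the LASSO is not $\ell_2$-stable. Above it, they proved that a Local Search Algorithm (LSA) achieves both goals from any starting point, which rules out the Overlap Gap Property (OGP). Most of their paper is devoted to the theorem on LSA. Its proof introduces ``deviating local minima'' and excludes them in two stages: first by the Restricted Isometry Property (RIP), and then by the Hanson--Wright inequality, a net, and a perturbation argument.

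Related algorithms have been studied widely. LSA is essentially the greedy sparse-simplex method of Beck and Eldar \cite{BE}, who showed that its limit points are coordinate-wise minima. Recovery guarantees are known for exchange methods that refit all coefficients after each step \cite{JTD,VB,AS}. Fujii \cite{Fujii} obtained approximation ratios for such methods by summing the gains of exchanges along a matching between the current and optimal supports, a classical device in local search. Chen, Sheehan and Zadik \cite{CSZ} treated greedy and Metropolis dynamics on binary vectors, where they allow more noise than \cite{GZ}. These results concern different algorithms or different guarantees, and we know of no earlier alternative to the original proof for LSA.

\section*{Results}

We reprove all four theorems of \cite{GZ}, under weaker hypotheses and without using any lemma of that paper.

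(a) For $n\le \nalg/64$ we show that the LASSO, with or without a box constraint, has error at least $\sqrt k/2$ for every $\lambda>0$. The proof in \cite{GZ} needs a lower bound on $\lambda$ and relies on a second moment theorem from \cite{GZcolt}. We use instead the fact that a Gaussian polytope contains a large ball. This fact goes back to Gluskin \cite{Gluskin} and is known in compressed sensing as the quotient property \cite{Woj}. Such polytopes also appear in recent analyses of $\ell_1$ methods \cite{LS,KRDM}. We prove the version we need by counting facets, in the manner of Dyer, F\"uredi and McDiarmid \cite{DFM}.

(b) Our main contribution is a short proof that LSA succeeds when $n\ge C\nalg$. From \cite{GZ} we keep two ideas: viewing the noise as an extra column of $X$, and adding up the gains of several moves. As in \cite{Fujii}, we add them along a matching. The saving comes from noticing that the only submatrices that matter contain the fixed set $\Supp(\beta^*)$. A union bound therefore pays only for the false coordinates, as in the analysis of exhaustive search in \cite{Winfo}. Near the true support this gives a better isometry constant than RIP does, and the whole second stage of the original proof becomes unnecessary.

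\subsection*{Other Distributions for $X$ and $W$}

In part (b), Gaussianity enters only through a bound on singular values. The same bound holds, with other constants, for independent sub-Gaussian entries of mean zero and variance one \cite[Theorem 5.39]{Ver}. Part (b) thus extends to such $X$ and $W/\sigma$, as anticipated in \cite{GZ}, with $C$ depending on the sub-Gaussian norm.

\section*{Notation}

A vector is \emph{$k$-sparse} if it has at most $k$ non-zero coordinates. We write $S=\Supp(\beta^*)$, so that $|S|=k$, and $\mu=|\beta^*|_{\min}=\min_{j\in S}|\beta^*_j|$. The columns of $X$ are $X_1,\dots,X_p$, the standard basis vectors are $e_j$, and $[p]=\{1,\dots,p\}$. The standard normal distribution function is $\Phi$. Logarithms are natural and $p\ge3$. An event holds \emph{w.h.p.} if its probability tends to one as $k\to\infty$.

\section*{Structure of the Paper}

Section 2 states the theorems. Section 3 treats the LASSO, and Section 4 treats local search and the OGP. The last two sections can be read independently.

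\section{Main Results and Proof Ideas}

\subsection{Below $\nalg$ samples: The LASSO Fails for Every $\lambda$}

The problems $\mathrm{LASSO}_\lambda$ and $\mathrm{LASSO(box)}_\lambda$ minimize
\[
n^{-1}\|Y-X\beta\|_2^2+\lambda\|\beta\|_1
\]
over $\R^p$ and over $[0,1]^p$, respectively.

\begin{theorem}\label{thm:lasso}
Let $\beta^*$ be binary, and suppose $\sigma^2\le k\le p^{1/3}$ and $n\le\nalg/64$. Then w.h.p., for all $\lambda>0$ simultaneously, every optimal solution $\hat\beta$ of $\mathrm{LASSO}_\lambda$ or $\mathrm{LASSO(box)}_\lambda$ satisfies
\[
\|\hat\beta-\beta^*\|_2\ge \sqrt k/2 .
\]
\end{theorem}

This contains \cite[Theorem 2.1]{GZ}, with $c=1/64$. The hypotheses there include $k\le\exp(C\sqrt{\log p})$ and $n^*\le n\le c\,\nalg$, and the conclusion is an error of at least $\sigma e^{L/5}$, where $L=\nalg/n$. The first hypothesis gives $k\le p^{1/3}$ for large $p$. The second gives $L\ge64$ and
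\[
k/\sigma^2\ge (e^{2L}-1)/2\ge 4e^{2L/5}.
\]
Hence $\sigma^2\le k$ and $\sqrt k/2\ge\sigma e^{L/5}$.

The idea of the proof is that with so few samples, $Y$ is fitted exactly by a vector with half the $\ell_1$ norm of $\beta^*$.

\subsection{Above $\nalg$ samples: No OGP, and Local Search Succeeds}

Throughout this subsection we assume
\begin{equation}\label{eq:hyp}
n\ge 12800\,\nalg,\qquad \sigma^2\le\mu^2\min\{k,\log p\}.
\end{equation}
The constant is not optimized. The assumptions in \cite{GZ} are $n\ge C\nalg$ and $\sigma^2\le c\mu^2\min\{k,\log p/\log\log p\}$, for some constants $c,C>0$. With $c=1$ and $C=12800$ they imply \eqref{eq:hyp} for all $p\ge16$. The next three theorems correspond to Theorems 2.3, 2.6 and 2.7 of \cite{GZ}, from which the definitions are taken.

\subsection*{The Landscape}

\begin{definition}
The instance $(X,W,\beta^*)$ has the \emph{OGP} with constants $0<\zeta_1<\zeta_2<1$ if, for some $r>0$, the set of $k$-sparse $\beta$ with $\|Y-X\beta\|_2<r$
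\begin{itemize}
\item[(1)] contains $\beta^*$,
\item[(2)] contains a vector whose support is disjoint from $S$, and
\item[(3)] contains no vector with $\zeta_1k\le|\Supp(\beta)\cap S|\le\zeta_2k$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:ogp}
Under \eqref{eq:hyp}, w.h.p. the OGP fails for all $\zeta_1,\zeta_2$ with $\zeta_2-\zeta_1\ge1/k$. In particular, it fails w.h.p. for any constants $\zeta_1<\zeta_2$.
\end{theorem}

\begin{definition}
A $k$-sparse $\beta$ with $\Supp(\beta)\neq S$ is a \emph{non-trivial local minimum} if $\|Y-X\beta'\|_2\ge\|Y-X\beta\|_2$ for every $k$-sparse $\beta'$ whose support arises from that of $\beta$ by at most one deletion and at most one insertion.
\end{definition}

\begin{theorem}\label{thm:nolocal}
Under \eqref{eq:hyp}, w.h.p. there is no non-trivial local minimum.
\end{theorem}

\subsection*{The Algorithm}

\noindent\textbf{Local Search Algorithm (LSA)}
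\begin{itemize}
\item[0.] Start from a $k$-sparse vector $\beta=\beta_0$.
\item[1.] Choose a set $T'\supseteq\Supp(\beta)$ of $k$ indices. The \emph{neighbors} of $\beta$ are the vectors $\beta-\beta_ie_i+qe_j$ with $i\in T'$, $j\in[p]$ and $q\in\R$.
\item[2.] Find a neighbor $\beta'$ that minimizes $\|Y-X\beta'\|_2$.
\item[3.] If $\|Y-X\beta'\|_2^2\le\|Y-X\beta\|_2^2-\sigma^2n/(4k)$, replace $\beta$ by $\beta'$ and return to step 1. Otherwise output $\beta$.
\end{itemize}

This description makes explicit two conventions that the proof in \cite{GZ} uses but its pseudocode omits. The support is padded to size $k$ (the ``super-support'' of that proof), and each update gains at least $\sigma^2n/(4k)$ (as in the count of iterations in \cite[Claim 4.11]{GZ}). The pseudocode has no padding and accepts any strict improvement. Remark~\ref{rem:conv} shows that the theorem is false under that literal reading, and states what remains true without the threshold.

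\begin{theorem}\label{thm:lsa}
Under \eqref{eq:hyp}, the following holds with probability at least $1-2(k+1)e^{-k}$. For every $k$-sparse $\beta_0$, LSA stops within
\[
\frac{4k\|Y-X\beta_0\|_2^2}{\sigma^2n}
\]
iterations, and its output $\hat\beta$ satisfies
\begin{itemize}
\item[(1)] $\Supp(\hat\beta)=\Supp(\beta^*)$, and
\item[(2)] $\|\hat\beta-\beta^*\|_2\le\sigma$.
\end{itemize}
\end{theorem}

To prove this we cut $\beta^*-\beta$ into $k$ pieces, each of which is a legal move. If $\beta$ is far from $\beta^*$, we average the gain over all the pieces. If $\beta$ is close to $\beta^*$ but has the wrong support, we average only over the pieces that restore a missing coordinate.

\section{Proof of Theorem \ref{thm:lasso}}

\subsection{An Auxiliary Lemma}

\begin{lemma}\label{lem:ball}
Let $P$ be the convex hull of $N>n$ independent standard Gaussian vectors in $\R^n$, and let $s>0$. Then $P$ contains the ball $\{x:\|x\|_2\le s\}$ with probability at least $1-2\binom Nn\Phi(s)^{N-n}$.
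\end{lemma}

\begin{proof}
Almost surely the points are in general position. Then $P$ is an intersection of half-spaces $\{y:\theta^Ty\le a\}$ with $\|\theta\|_2=1$, each bounded by the hyperplane through $n$ of the points. If a point $x$ of the ball lies outside $P$, one of these half-spaces has $a<\theta^Tx\le s$. All the other $N-n$ points $g$ then satisfy $\theta^Tg\le s$.

There are $2\binom Nn$ ways to choose $n$ points and a unit normal $\theta$ to their hyperplane. Conditionally on the chosen points, the $N-n$ remaining values $\theta^Tg$ are independent $N(0,1)$ variables. A union bound finishes the proof.
\end{proof}

\subsection{An Exact Fit of Small Norm}

\begin{proof}[Proof of Theorem \ref{thm:lasso}]
Take $k$ disjoint groups of $N=\lfloor p/k\rfloor$ columns of $X$, and let $s=\frac12\sqrt{\log p}$. For large $p$ we have
\[
n\le p^{1/3}\log p,\qquad N-n\ge \tfrac12p^{2/3},\qquad 1-\Phi(s)=p^{-1/8-o(1)}\ge p^{-1/6}.
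\]
By Lemma~\ref{lem:ball}, the convex hull of every group contains the ball of radius $s$, except with probability at most
\[
2k\exp\left(p^{1/3}\log^2p-\tfrac12p^{1/2}\right)\to0 .
\]
The variable $\|Y\|_2^2/(k+\sigma^2)$ is chi-squared, with mean $n\le\nalg/64$ and variance $2n$. By Chebyshev's inequality it is at most $\nalg/32$ w.h.p. Since $\sigma^2\le k$, this gives $\|2Y/k\|_2\le s$.

On these two events, $2Y/k$ is a convex combination of the columns of each group. Adding the $k$ representations and dividing by two yields $\alpha\in[0,\frac12]^p$ with $X\alpha=Y$ and $\|\alpha\|_1=k/2$. This $\alpha$ is feasible for both problems and has objective value $\lambda k/2$. Every optimal $\hat\beta$ therefore has $\|\hat\beta\|_1\le k/2$, and the Cauchy--Schwarz inequality gives
\[
\sqrt k\,\|\beta^*-\hat\beta\|_2\ge(\beta^*)^T(\beta^*-\hat\beta)\ge k-\|\hat\beta\|_1\ge k/2. \qedhere
\]
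\end{proof}

\section{Local Search and the Absence of the OGP}

\subsection{Preliminaries}

We need one standard fact about a single Gaussian matrix.

\begin{theorem}[{\cite[Theorem II.13]{DS}; see also \cite[Corollary 5.35]{Ver}}]\label{thm:ds}
Let $Z$ be an $n\times d$ matrix with independent $N(0,1)$ entries, where $d\le n$, and let $t\ge0$. With probability at least $1-2e^{-t^2/2}$, all singular values of $Z$ lie within $\sqrt d+t$ of $\sqrt n$.
\end{theorem}

Put $X_0=W/\sigma$, so that $X_0,X_1,\dots,X_p$ are independent standard Gaussian vectors. Define the symmetric matrix $E$ by
\[
I+E=\left(n^{-1}X_i^TX_j\right)_{0\le i,j\le p}.
\]
We give vectors of $\R^p$ an extra coordinate, with index $0$ and value zero. Then
\begin{equation}\label{eq:F}
F(\beta):=n^{-1}\|Y-X\beta\|_2^2=h^T(I+E)h,\qquad\text{where } h=\beta^*-\beta+\sigma e_0 .
\end{equation}
For $T\subseteq[p]$, let $\delta(T)$ be the operator norm of the principal submatrix of $E$ indexed by $\{0\}\cup S\cup T$.

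\begin{lemma}\label{lem:gram}
If $n\ge12800\,\nalg$, then with probability at least $1-2(k+1)e^{-k}$,
\begin{equation}\label{eq:gram}
\delta(T)^2\le\frac1{128}\left(\frac1{\log p}+\frac{|T\setminus S|}{k}\right)\le\frac1{64}
\qquad\text{for all $T\subseteq[p]$ with $|T|\le k$.}
\end{equation}
\end{lemma}

\begin{proof}
The number $\delta(T)$ depends only on the set $T\setminus S$. Fix this set, let $\ell\le k$ be its size, and put $D=k+\ell\log p\le2\nalg$. Apply Theorem~\ref{thm:ds} to the $d=k+1+\ell\le3D$ columns indexed by $\{0\}\cup S\cup T$, with $t=\sqrt{2D}$. Let $\eta=(\sqrt3+\sqrt2)\sqrt{D/n}$, which is less than $1$. Except with probability $2e^{-D}=2e^{-k}p^{-\ell}$, we obtain
\[
\delta(T)\le(1+\eta)^2-1\le3\eta\le10\sqrt{D/n},
\]
and this implies \eqref{eq:gram}. For each $\ell=0,\dots,k$ there are at most $p^\ell$ choices of $T\setminus S$, so a union bound completes the proof.
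\end{proof}

The rest of the argument is deterministic.

\subsection{The Key Proposition on the Local Structure of $F$}

\begin{proposition}\label{prop:descent}
Assume \eqref{eq:hyp} and \eqref{eq:gram}. Let $\beta$ be $k$-sparse, and suppose that $\Supp(\beta)\ne S$ or $\|\beta-\beta^*\|_2>\sigma$. Then $\beta$ has a neighbor $\beta'$ with
\[
F(\beta')\le F(\beta)-\frac{\sigma^2}{4k},
\]
whose support arises from that of $\beta$ by at most one deletion and at most one insertion.
\end{proposition}

\begin{proof}
Let $T=\Supp(\beta)$, $m=|S\setminus T|$ and $\delta=\delta(T)$, and let $h$ be as in \eqref{eq:F}. Since $|T|\le|S|$, we have $|T\setminus S|\le m$. We can therefore match the indices in $T\setminus S$ with distinct partners in $S\setminus T$. For $j\in S$, let $u_j$ agree with $h$ at $j$ and at the partner of $j$, if there is one, and vanish elsewhere. The $u_j$ have disjoint supports and sum to $\beta^*-\beta$.

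Each $\beta+u_j$ is a neighbor of the required kind. If $j\in T$, it resets coordinate $j$ to $\beta_j^*$. If $j$ has a partner, it deletes the partner and inserts $j$. Otherwise it only inserts $j$, which is allowed because in that case $|T|<k$.

By \eqref{eq:F} and the identity $u_j^Th=\|u_j\|_2^2$, the gain of this move is
\[
F(\beta)-F(\beta+u_j)=\|u_j\|_2^2+2u_j^TEh-u_j^TEu_j .
\]
Take a non-empty $J\subseteq S$ and put $u=\sum_{j\in J}u_j$. All these vectors are supported in $\{0\}\cup S\cup T$, and $\sum_{j\in J}\|u_j\|_2^2=\|u\|_2^2\le\|u\|_2\|h\|_2$. Hence the gains for $j\in J$ add up to at least $\|u\|_2^2-3\delta\|u\|_2\|h\|_2$. It follows that
\begin{equation}\label{eq:avg}
\delta\|h\|_2\le\frac{\|u\|_2}4
\quad\Longrightarrow\quad
\max_{j\in J}\,\big[F(\beta)-F(\beta+u_j)\big]\ge\frac{\|u\|_2^2}{4|J|}.
\end{equation}

\textbf{Case 1:} $\|\beta-\beta^*\|_2>\sigma$. Take $J=S$, so that $u=\beta^*-\beta$. Then $\|h\|_2\le\|u\|_2+\sigma\le2\|u\|_2$ and $\delta\le1/8$. By \eqref{eq:avg}, some move gains at least $\|u\|_2^2/(4k)\ge\sigma^2/(4k)$.

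\textbf{Case 2:} $\|\beta-\beta^*\|_2\le\sigma$ and $T\ne S$. Now $m\ge1$ and $\|h\|_2\le2\sigma$. Take $J=S\setminus T$. Since $u$ agrees with $\beta^*$ on $J$, we have $\|u\|_2^2\ge m\mu^2$. By \eqref{eq:gram} and \eqref{eq:hyp},
\[
\delta^2\|h\|_2^2\le\frac1{32}\left(\frac{\sigma^2}{\log p}+\frac{m\sigma^2}{k}\right)
\le\frac{(1+m)\mu^2}{32}\le\frac{\|u\|_2^2}{16}.
\]
By \eqref{eq:avg}, some move gains at least $\|u\|_2^2/(4m)\ge\mu^2/4\ge\sigma^2/(4k)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:ogp}, \ref{thm:nolocal} and \ref{thm:lsa}}

We work on the event \eqref{eq:gram}, whose probability is bounded in Lemma~\ref{lem:gram}.

\begin{proof}[Proof of Theorem \ref{thm:lsa}]
By Proposition~\ref{prop:descent}, LSA can stop only at a vector satisfying (1) and (2). Each update lowers $F$ by at least $\sigma^2/(4k)$. Moreover, \eqref{eq:F} and \eqref{eq:gram} give $F(\beta)\ge\frac78\|h\|_2^2\ge\sigma^2/(4k)$ for every $k$-sparse $\beta$. So if LSA makes $t$ updates, then $F(\beta_0)\ge(t+1)\sigma^2/(4k)$. The number of iterations, including the last one, is thus at most $4kF(\beta_0)/\sigma^2$.
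\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ogp} and \ref{thm:nolocal}]
Theorem~\ref{thm:nolocal} is immediate from Proposition~\ref{prop:descent}. For Theorem~\ref{thm:ogp}, suppose that a $k$-sparse $\beta_0$ has support disjoint from $S$ and satisfies $\|Y-X\beta_0\|_2<r$. Run LSA from $\beta_0$. Every iterate satisfies $\|Y-X\beta\|_2<r$. The overlap $|\Supp(\beta)\cap S|$ starts at $0$, ends at $k$, and grows by at most one per update, so it takes every value in $\{0,\dots,k\}$. If $\zeta_2-\zeta_1\ge1/k$, one of these values lies in $[\zeta_1k,\zeta_2k]$, and condition (3) of the OGP fails.
\end{proof}

\begin{remark}[The two conventions in LSA]\label{rem:conv}
Without padding, the support can never grow, so no start with fewer than $k$ non-zero coordinates could succeed.

Suppose next that step 3 accepts every strict improvement. The run in Theorem~\ref{thm:lsa} is then an initial segment of the new run. So the new run reaches a vector satisfying (1) and (2) within the stated number of iterations, and by Proposition~\ref{prop:descent} it can stop only at such a vector.

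For $k\ge2$, however, it need not stop. Let $\beta^\circ$ be the least squares fit on $S$. The $k$-sparse vectors with support different from $S$ form a finite union of subspaces, and by Proposition~\ref{prop:descent} the minimum of $F$ on this union exceeds $F(\beta^\circ)$. Start from a vector with support $S$ that has $F$ below this minimum and differs from $\beta^\circ$ in at least two coordinates. Every update then refits one coordinate $j\in S$, which projects $X(\beta-\beta^\circ)$ onto $X_j^\perp$. The first update does not reach $\beta^\circ$. Almost surely no two columns are orthogonal, so the projection onto $X_j^\perp$ is injective on each $X_i^\perp$, and no later update reaches $\beta^\circ$ either. A strict improvement is therefore always available.
\end{remark}

\end{document}
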